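\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}

\title[Estimates for the complex Monge-Amp\`ere equation]
{The uniform estimate for the complex Monge-Amp\`ere equation\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32W20; Secondary: 35J60.}
\keywords{Complex Monge-Amp\`ere equation; uniform estimate; slicing.}

\begin{document}

\begin{abstract}
We give a short proof of the uniform estimate for the complex Monge-Amp\`ere equation with density in $L^p$, $p>1$, in the form stated by Wang, Wang and Zhou. The proof integrates by parts once for each complex variable, against a logarithmic potential in that variable. It needs no auxiliary Monge-Amp\`ere equation, no Sobolev inequality, no integrability theorem for plurisubharmonic functions and no pluripotential theory. The stability and the H\"older continuity of solutions are then deduced from this estimate.
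\end{abstract}

\maketitle

\section{Introduction}

We consider plurisubharmonic solutions of the Dirichlet problem
\begin{equation}\label{MA}
\begin{cases}
(dd^cu)^n=f\,d\mu & \text{in }\Om,\\
u=\varphi & \text{on }\pom .
\end{cases}
\end{equation}
Here $\Om\subset\C^n$ is bounded, $\mu$ is Lebesgue measure, $\varphi$ is continuous, and $0\le f\in L^p(\Om)$ with $1<p<\infty$. We write $p^*=p/(p-1)$ and $|E|=\mu(E)$. We take $d^c=i(\bar\partial-\partial)$, so that $dd^ch=\Delta h\,d\mu$ in one variable.

Ko\l odziej \cite{K98} proved by means of capacities that $u$ is bounded in terms of $\|f\|_{L^p}$ and $\varphi$. Wang, Wang and Zhou \cite{WWZ2} found a PDE proof. It rests on a Sobolev inequality for the Monge-Amp\`ere energy, which they obtained in \cite{WWZ1} from a parabolic Monge-Amp\`ere flow. Shorter proofs have since appeared, mostly written for compact K\"ahler manifolds. Guo, Phong and Tong \cite{GPT} compare $u$ with solutions of auxiliary Monge-Amp\`ere equations, and Guedj and Lu \cite{GL} use quasi-plurisubharmonic envelopes. Most recently, Guo, Song and Sturm \cite{GSS} have combined an auxiliary equation with the heat flow of the linearized operator. Each of these three proofs has two substantial inputs. One is Yau's existence theorem or the Bedford-Taylor theory of envelopes. The other is the uniform integrability of quasi-plurisubharmonic functions, supplied by Skoda's theorem or the $\alpha$-invariant.

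The purpose of this paper is to show that the estimate needs neither input. Our main theorem is proved from Stokes' theorem, Fubini's theorem, H\"older's inequality and the fundamental solution of the Laplacian in the plane.

\begin{theo}\label{main}
Let $\Om\subset\C^n$ be a nonempty open set of diameter at most $R$. Let $u,v\in C^\infty(\Om)\cap C^0(\bar\Om)$ be plurisubharmonic, and let $(dd^cu)^n=f\,d\mu$ with $f\in L^p(\Om)$. Then for every $\delta\in(0,\frac1{np^*})$,
\begin{equation}\label{est}
\sup_\Om(v-u)\le \sup_\pom(v-u)+C R^{\frac2{p^*}-2n\delta}\,\|f\|_{L^p(\Om)}^{1/n}\,|\Om|^\delta ,
\end{equation}
where $C$ depends only on $n$, $p$ and $\delta$.
\end{theo}

Taking $v=0$, we get for smooth solutions of \eqref{MA}
$$
|\inf_\Om u|\le|\inf_\pom\varphi|+C(n,p,\delta,\operatorname{diam}\Om)\,\|f\|_{L^p(\Om)}^{1/n}\,|\Om|^\delta .
$$
This is the uniform estimate of \cite[Theorem 1.2]{WWZ2}, with the same range of $\delta$ and the same dependence of the constant. The smoothness and pseudoconvexity of $\pom$ assumed there are not needed.

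The other two results of \cite{WWZ2} follow from Theorem \ref{main}. For these, and only for these, we use the existence theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}. The first is the stability of solutions.

\begin{theo}\label{stab}
Let $\Om$ be a bounded smooth domain. Let $u,v\in C^\infty(\bar\Om)$ be plurisubharmonic solutions of \eqref{MA} with data $(f,\varphi)$ and $(g,\psi)$ respectively. Then for $0\le\theta<1$,
\begin{equation}\label{stabest}
\|u-v\|_{L^\infty(\Om)}\le\|\varphi-\psi\|_{L^\infty(\pom)}
+C\|f-g\|_{L^p(\Om)}^{(1-\theta)/n}\|f-g\|_{L^1(\Om)}^{\theta/n},
\end{equation}
where $C$ depends only on $n$, $p$, $\theta$ and $\operatorname{diam}\Om$.
\end{theo}

The choice $\theta=\delta/(1+\delta)$ gives \cite[Theorem 1.3]{WWZ2}. The boundary term there is $\|\varphi-\psi\|_{L^\infty}^\theta$, which dominates ours when $\|\varphi-\psi\|_{L^\infty}\le1$. Some such restriction must be understood there, as one sees by adding a constant to $v$.

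The second result is the H\"older continuity \cite[Theorem 1.4]{WWZ2}, which goes back to Guedj, Ko\l odziej and Zeriahi \cite{GKZ}. It concerns weak solutions; see Remark 3.1.

\begin{theo}\label{holder}
Let $\Om$ be bounded, smooth and strictly pseudoconvex. Let $u$ solve \eqref{MA} with $0\le f\in L^p(\Om)$ and $\varphi\in C^{2\alpha}(\pom)$. Suppose that the solution $\hat u$ with data $(0,\varphi)$ satisfies $\int_\Om\Delta\hat u<\infty$. Then $u\in C^\gamma(\bar\Om)$ whenever $0<\gamma<\min\{\alpha,\frac2{np^*+1}\}$.
\end{theo}

The proof of Theorem \ref{main} combines two known ideas. The first is to control the energy of a slice by one-variable potential theory in the slicing parameter. This was done by \AA hag, Cegrell, Ko\l odziej, Pham and Zeriahi \cite{ACKPZ}, and again in \cite{BB,WWZ1}. It passes from an energy inequality in dimension $k-1$ to a mass inequality in dimension $k$. To continue the induction one must then return from mass to energy. The tools used for this are capacities in \cite{ACKPZ}, a thermodynamical formalism in \cite{BB}, and the flow in \cite{WWZ1}. The second idea is B\l ocki's integration by parts \cite{B93}, which trades one power of $-u$ for one factor $dd^cu$ and bounds $\|u\|_{L^n}^n$ by the Monge-Amp\`ere mass.

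Our observation is that the return from mass to energy is unnecessary if the $k$-dimensional slices carry B\l ocki's weight $(-u)^{n-k}$. The output of each step is then exactly the input of the next, and after $n$ steps the mass controls $u$ in every $L^q$ with $q<\infty$ (Lemma \ref{key}). We finish by the usual halving of level sets, in the manner of De Giorgi and of \cite{K98,WWZ2}. The method is local. It also gives the estimate on a fixed compact K\"ahler manifold (Remark 2.1), but we make no claim about the degenerate cohomology classes treated in \cite{GPT,GL,GSS}.

Section 2 contains the whole proof of Theorem \ref{main}. Theorems \ref{stab} and \ref{holder} are derived in Sections 3 and 4.

\section{The uniform estimate}

For $1<q<\infty$ put
$$
\kappa=\frac1{2\pi}\Big\|\log\frac R{|\zeta|}\Big\|_{L^q(\{\zeta\in\C:\,|\zeta|<R\})}=c_qR^{2/q}.
$$

\begin{lem}\label{key}
Let $\Om,u,v$ be as in Theorem \ref{main}, with $v\le u$ on $\pom$. Then
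\begin{equation}\label{keyest}
\big\|(v-u)_+^n\big\|_{L^q(\Om)}\le n!\,\kappa^n\int_{\{v>u\}}(dd^cu)^n .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi_0$ be a smooth nondecreasing function on $\mathbb R$ which vanishes on a neighborhood of $(-\infty,0]$, and let $\chi_{j+1}(t)=\int_0^t\chi_j$. The functions $w_j=\chi_j(v-u)$ are nonnegative and belong to $C_c^\infty(\Om)$. Since $\chi_j'\ge0$ and $dd^cv\ge0$,
\begin{equation}\label{convex}
\begin{split}
dd^cw_{j+1}&=\chi_j'(v-u)\,d(v-u)\wedge d^c(v-u)+w_j\,dd^c(v-u)\\
&\ge-w_j\,dd^cu .
\end{split}
\end{equation}
For $0\le k\le n$, integrate over the first $k$ variables and set
$$
E_k(z_{k+1},\dots,z_n)=\int_{\C^k\times\{(z_{k+1},\dots,z_n)\}}w_{n-k}\,(dd^cu)^k\ \ge0,
$$
the integrand being extended by zero outside $\Om$. Thus $E_0=w_n$, and $E_n$ is the number $\int_\Om w_0(dd^cu)^n$. We claim that for $1\le k\le n$,
\begin{equation}\label{step}
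\|E_{k-1}(\,\cdot\,,z_{k+1},\dots,z_n)\|_{L^q(\C)}\le\kappa\,E_k(z_{k+1},\dots,z_n).
\end{equation}

Fix $z_{k+1},\dots,z_n$, and let $D$ be the projection of $\Om$ to the $z_k$-plane. Given $0\le g\in C_c^\infty(D)$ with $\|g\|_{L^{q^*}}\le1$, let
$$
h(z_k)=\frac1{2\pi}\int_D\log\frac R{|z_k-\zeta|}\,g(\zeta)\,d\mu(\zeta).
$$
Then $h$ is smooth and $-dd^ch=g\,d\mu$. Since $\operatorname{diam}D\le R$, we have $h\ge0$ on $D$, and $h\le\kappa$ there by H\"older's inequality. By Fubini's theorem, Stokes' theorem and \eqref{convex},
\begin{align*}
\int_D E_{k-1}\,g\,d\mu
&=-\int_{\C^k}w_{n-k+1}\,dd^ch\wedge(dd^cu)^{k-1}\\
&=-\int_{\C^k}h\,dd^cw_{n-k+1}\wedge(dd^cu)^{k-1}\\
&\le\int_{\C^k}h\,w_{n-k}\,(dd^cu)^k\ \le\ \kappa E_k .
\end{align*}
In the first line, $dd^ch$ is a multiple of $dz_k\wedge d\bar z_k$, so only the components of $dd^cu$ in the first $k-1$ variables contribute. As $E_{k-1}$ vanishes for $z_k\notin D$, taking the supremum over $g$ proves \eqref{step}.

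Now take the $L^q$ norm of \eqref{step} in the remaining variables. This gives
\begin{equation}\label{chain}
\|E_0\|_{L^q(\C^n)}\le\kappa\|E_1\|_{L^q(\C^{n-1})}\le\dots\le\kappa^nE_n .
\end{equation}
Let $\chi_0$ increase to the indicator function of $(0,\infty)$. Then $\chi_n(t)$ increases to $t_+^n/n!$, and \eqref{keyest} follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After adding a constant to $v$, we may assume $\sup_\pom(v-u)=0$. Define $q\in(1,\infty)$ by $\frac1q=\frac1{p^*}-n\delta$, and put
$$
m_j=2^{-j}|\Om|,\qquad s_j=\min\big\{s\ge0:\ |\{v-u>s\}|\le m_j\big\}.
$$
The minimum exists because $|\{v-u>s\}|$ is right continuous in $s$. We have $0=s_0\le s_1\le\cdots$. Also $v-u\le\lim s_j$, because the open set where this fails has measure zero.

If $s_{j+1}>s_j$, the minimality of $s_{j+1}$ gives $|\{v-u\ge s_{j+1}\}|\ge m_{j+1}$. Applying Lemma \ref{key} to $u$ and $v-s_j$, we obtain
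$$
(s_{j+1}-s_j)^n\,m_{j+1}^{1/q}\le n!\,\kappa^n\int_{\{v-u>s_j\}}f\,d\mu
\le n!\,\kappa^n\|f\|_{L^p}\,m_j^{1/p^*}.
$$
Hence $s_{j+1}-s_j\le(2\,n!)^{1/n}\kappa\,\|f\|_{L^p}^{1/n}m_j^\delta$ for every $j$. Summing over $j$,
\[
\sup_\Om(v-u)\le\frac{(2\,n!)^{1/n}c_q}{1-2^{-\delta}}\,R^{2/q}\,\|f\|_{L^p}^{1/n}\,|\Om|^\delta .\qedhere
\]
\end{proof}

\noindent{\bf Remark 2.1.}
(1) Suppose $u=0$ on $\pom$, take $v=0$, and let $\chi_0(t)$ increase to $t_+$ in \eqref{chain}. We obtain the Sobolev inequality of \cite{WWZ1},
$$
\|u\|_{L^{(n+1)q}(\Om)}^{n+1}\le(n+1)!\,\kappa^n\int_\Om(-u)(dd^cu)^n .
$$

(2) The estimate on a compact K\"ahler manifold $(X,\omega)$ follows by B\l ocki's localization \cite{B05}. Let $\phi$ be smooth and $\omega$-plurisubharmonic, with $(\omega+dd^c\phi)^n=F\omega^n$, $\max\phi=0$ and $\min\phi=\phi(x_0)=-M$. On a coordinate ball $B$ about $x_0$, the form $\omega$ has a potential $G\ge0$ with $G(x_0)=0$ and $G\ge a$ on $\partial B$, where $a>0$ depends only on $(X,\omega)$. Theorem \ref{main}, with $u=G+\phi$ and $v=0$ on $U=B\cap\{G+\phi<a-M\}$, gives $a\le C\|F\|_{L^p}^{1/n}|U|^\delta$. On the other hand $(M-a)|U|\le C\|\phi\|_{L^1}$, and $\|\phi\|_{L^1}\le C$ by Green's formula for $\omega$. Hence $M$ is bounded in terms of $(X,\omega)$, $p$ and $\|F\|_{L^p}$.

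\section{Stability estimate}

From now on we use the following theorem of \cite{CKNS}. \emph{If $\Om$ is bounded, smooth and strictly pseudoconvex, $f\in C^\infty(\bar\Om)$ is positive on $\bar\Om$, and $\varphi\in C^\infty(\pom)$, then \eqref{MA} has a plurisubharmonic solution in $C^\infty(\bar\Om)$.} The reduction of stability to a uniform estimate is standard; compare \cite{CP}.

\begin{proof}[Proof of Theorem \ref{stab}]
Define $r>1$ by $\frac1r=\theta+\frac{1-\theta}p$, and let $B\supset\bar\Om$ be a ball of radius $2\operatorname{diam}\Om$. Given $\eta>0$, choose a positive $h\in C^\infty(\bar B)$ such that
$$
h>|f-g|\ \text{ on }\bar\Om,\qquad \|h\|_{L^r(B)}\le\|f-g\|_{L^r(\Om)}+\eta .
$$
Let $w$ be the smooth solution in $B$ with data $(h,0)$. Then $w\le0$, and $w\ge-C\|h\|_{L^r(B)}^{1/n}$ by Theorem \ref{main}. In $\Om$ we have
$$
(dd^c(v+w))^n\ge(g+h)\,d\mu>(dd^cu)^n .
$$
So $v+w-u$ has no interior maximum, since at such a point we would have $0\le dd^c(v+w)\le dd^cu$. Therefore $v-u\le\|\varphi-\psi\|_{L^\infty}-w$. Letting $\eta\to0$, and using the symmetry between $u$ and $v$, we get
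$$
\|u-v\|_{L^\infty(\Om)}\le\|\varphi-\psi\|_{L^\infty(\pom)}+C\|f-g\|_{L^r(\Om)}^{1/n}.
$$
Finally, $\|f-g\|_{L^r}\le\|f-g\|_{L^p}^{1-\theta}\|f-g\|_{L^1}^\theta$.
\end{proof}

\noindent{\bf Remark 3.1.}
Weak solutions are understood in the sense of Bedford and Taylor \cite{BT1,BT2}. We need their theory only to identify the solution, through the following facts. The measure $(dd^cu)^n$ is defined for bounded plurisubharmonic $u$, it is weakly continuous under uniform convergence, and \eqref{MA} has at most one bounded plurisubharmonic solution.

Let $\Om$ be smooth and strictly pseudoconvex, $0\le f\in L^p(\Om)$ and $\varphi\in C^0(\pom)$. Choose positive $f_j\in C^\infty(\bar\Om)$ with $f_j\to f$ in $L^p$, and smooth $\varphi_j\to\varphi$ uniformly. By Theorem \ref{stab}, the smooth solutions $u_j$ with data $(f_j,\varphi_j)$ converge uniformly on $\bar\Om$. Their limit is the solution $u$ of \eqref{MA}, which is therefore continuous. We record two consequences.

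(1) Estimate \eqref{stabest} holds for weak solutions. Estimate \eqref{est} holds for $u$ on any open set $U\subset\Om$, provided $v$ is a uniform limit of plurisubharmonic functions in $C^\infty(U)\cap C^0(\bar U)$.

(2) If $u_0$ and $\hat u$ are the solutions with data $(f,0)$ and $(0,\varphi)$, then $u_0+\hat u\le u$. Indeed, the sum of the smooth solutions with data $(f_j,0)$ and $(1/j,\varphi_j)$ is at most $u_j$, by the maximum principle argument just used.

\section{The H\"older continuity}

We keep the hypotheses of Theorem \ref{holder}, and constants may now depend on all its data. Since $\frac2{np^*+1}<1$, we may assume $\alpha\le1$. We follow the scheme of \cite{GKZ}, which compares $u$ with its averages over small balls. It requires a boundary estimate and a bound for the mass of $\Delta u$. For the former we start from the classical barrier of \cite{BT1} and apply the uniform estimate on small sets near a boundary point. A related local use of the uniform estimate was made by Hu and Zhou \cite{HZ}.

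\begin{lem}\label{bdry}
Let $\beta=\min\{\alpha,1/p^*\}$. Then $|u(z)-\varphi(\xi)|\le C|z-\xi|^\beta$ for all $z\in\bar\Om$ and $\xi\in\pom$.
\end{lem}

\begin{proof}
Fix a smooth defining function $\rho$ of $\Om$ with $dd^c\rho\ge dd^c|z|^2$ on $\bar\Om$, and put $\sigma=|z-\xi|^2-\rho$. Then $-\sigma$ and $-\sigma^\alpha$ are smooth and plurisubharmonic in $\Om$, and
$$
|z-\xi|^2\le\sigma\le C|z-\xi|\quad\text{on }\bar\Om .
$$
Since $\varphi\in C^{2\alpha}$, there is an affine function $\ell$ with $|\nabla\ell|\le A$ and $|\varphi-\ell|\le A\sigma^\alpha$ on $\pom$, where $A$ is independent of $\xi$. In particular $\ell(\xi)=\varphi(\xi)$. The maximum principle gives $u\le\ell+A\sigma^\alpha$, which is the required upper bound.

For the lower bound put $b=\ell-A\sigma^\alpha$, and for $\eta>0$ let
$$
N=\max_{\bar\Om}\frac{b-u}{(\sigma+\eta)^{1/p^*}} .
$$
It is enough to bound $N$ from above independently of $\eta$ and $\xi$. Suppose $N>0$, let the maximum be attained at $z_0$, and set
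$$
t=\sigma(z_0)+\eta,\qquad v=b-\tfrac12Nt^{-1/p}(\sigma+\eta),\qquad U=\{v>u\}.
$$
Then $v$ is plurisubharmonic, $U\Subset\Om$, $v=u$ on $\partial U$, and $(v-u)(z_0)=\frac12Nt^{1/p^*}$. On $U$ we have
$$
\tfrac12Nt^{-1/p}(\sigma+\eta)<b-u\le N(\sigma+\eta)^{1/p^*},
$$
so $|z-\xi|^2\le\sigma+\eta<2^pt$ there. Thus $\operatorname{diam}U\le Ct^{1/2}$ and $|U|\le Ct^n$. Estimate \eqref{est} on $U$ now gives $\frac12Nt^{1/p^*}\le Ct^{1/p^*}$, so $N\le2C$.
\end{proof}

\begin{lem}\label{mass}
We have $\int_\Om\Delta u<\infty$.
\end{lem}

\begin{proof}
We begin with a special case of an inequality of Cegrell \cite{Ce}. Let $w\in C^\infty(\bar\Om)$ be plurisubharmonic and vanish on $\pom$. Write $w=a\rho$ with $0\le a\in C^\infty(\bar\Om)$, and let $\nu$ be the positive measure $d^c\rho\wedge(dd^c\rho)^{n-1}$ on $\pom$. After pulling back to $\pom$, we have $d^cw=a\,d^c\rho$ and $dd^cw=a\,dd^c\rho+da\wedge d^c\rho$. Hence by Stokes' theorem
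$$
\int_\Om dd^cw\wedge(dd^c\rho)^{n-1}=\int_\pom a\,d\nu,\qquad
\int_\Om(dd^cw)^n=\int_\pom a^n\,d\nu .
$$
H\"older's inequality gives $\int_\Om\Delta w\le C\big(\int_\Om(dd^cw)^n\big)^{1/n}$. Applying this to the smooth solutions with data $(f_j,0)$ and passing to the limit, we find $\int_\Om\Delta u_0<\infty$.

By Remark 3.1, $W=u_0+\hat u\le u$, with equality on $\pom$. For $\eta>0$ the subharmonic function $\max\{W,u-\eta\}$ equals $W$ near $\pom$, so its Laplacian has the same total mass as $\Delta W$. It tends uniformly to $u$ as $\eta\to0$. Therefore $\int_\Om\Delta u\le\int_\Om\Delta W<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
If $n=1$, the equation is linear. Then $\hat u$ is harmonic with $C^{2\alpha}$ boundary values, and $u_0\in W^{2,p}(\Om)$ by \cite[Theorem 9.15]{GT}. Both belong to $C^\gamma(\bar\Om)$, because $\gamma<\min\{\alpha,2/p^*\}$. So let $n\ge2$. Then $\gamma<\beta$, and Lemma \ref{bdry} holds with exponent $\gamma$.

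Let $\Om_\epsilon=\{z\in\Om:\operatorname{dist}(z,\pom)>\epsilon\}$. For $z\in\bar\Om_\epsilon$, let $u_\epsilon(z)\ge u(z)$ be the mean of $u$ over the ball $B_\epsilon(z)$. The function $u_\epsilon$ is the uniform limit of the corresponding means of the $u_j$, so it is admissible in Remark 3.1(1). By Green's formula $u_\epsilon-u=K_\epsilon*\Delta u$ in $\Om_\epsilon$, where $K_\epsilon\ge0$ is supported in $\bar B_\epsilon(0)$ and has integral $\epsilon^2/(4n+4)$. Lemmas \ref{mass} and \ref{bdry} therefore give
$$
\int_{\Om_\epsilon}(u_\epsilon-u)\,d\mu\le C\epsilon^2,\qquad
u_\epsilon-u\le C_1\epsilon^\gamma\ \text{ on }\partial\Om_\epsilon .
$$
Write $\sup_{\Om_\epsilon}(u_\epsilon-u)=C_1\epsilon^\gamma+2m$. If $m>0$, the set $U=\{u_\epsilon-u>C_1\epsilon^\gamma+m\}$ is relatively compact in $\Om_\epsilon$, and $|U|\le C\epsilon^2/m$. Apply \eqref{est} on $U$ with $v=u_\epsilon$ and $\delta=\gamma/(2-\gamma)<1/(np^*)$. We get $m\le C(\epsilon^2/m)^\delta$, that is, $m\le C\epsilon^\gamma$. Thus, for every $\epsilon>0$,
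\begin{equation}\label{avg}
0\le u_\epsilon-u\le C\epsilon^\gamma\quad\text{in }\Om_\epsilon .
\end{equation}

It remains to pass from \eqref{avg} to the modulus of continuity
$$
\omega(r)=\sup\{|u(x)-u(y)|:\ x,y\in\bar\Om,\ |x-y|\le r\}.
$$
Let $|x-y|\le r$ and $\epsilon=Lr$, where $L\ge1$. If $x$ or $y$ lies outside $\Om_\epsilon$, both are within $2\epsilon$ of one boundary point, and $|u(x)-u(y)|\le C\epsilon^\gamma$ by Lemma \ref{bdry}. Otherwise \eqref{avg} applies at both points. The symmetric difference of $B_\epsilon(x)$ and $B_\epsilon(y)$ has measure at most $C_nL^{-1}|B_\epsilon|$, and $|u-u(x)|\le\omega(2\epsilon)$ on it. Hence $|u_\epsilon(x)-u_\epsilon(y)|\le C_nL^{-1}\omega(2\epsilon)$. Combining the two cases,
$$
\omega(r)\le C(Lr)^\gamma+C_nL^{-1}\omega(2Lr)\qquad\text{for all }r>0 .
$$
Since $\gamma<1$, we can fix $L$ with $C_nL^{-1}(2L)^\gamma\le\frac12$. For $r_0>0$, the finite number $H=\sup_{r\ge r_0}r^{-\gamma}\omega(r)$ then satisfies $H\le CL^\gamma+\frac12H$. Letting $r_0\to0$ gives $\omega(r)\le2CL^\gamma r^\gamma$ for all $r>0$.
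\end{proof}

\begin{thebibliography}{ACKPZ}

\bibitem[ACKPZ]{ACKPZ} P. \AA hag, U. Cegrell, S. Ko\l odziej, H. H. Pham and A. Zeriahi, \emph{Partial pluricomplex energy and integrability exponents of plurisubharmonic functions}, Adv. Math. 222 (2009), 2036--2058.

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BB]{BB} R. J. Berman and B. Berndtsson, \emph{Moser-Trudinger type inequalities for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, arXiv:1109.1263.

\bibitem[B93]{B93} Z. B\l ocki, \emph{Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem[B05]{B05} Z. B\l ocki, \emph{On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A 48 (2005), suppl., 244--247.

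\bibitem[CKNS]{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem[Ce]{Ce} U. Cegrell, \emph{The general definition of the complex Monge-Amp\`ere operator}, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[CP]{CP} U. Cegrell and L. Persson, \emph{The Dirichlet problem for the complex Monge-Amp\`ere operator: stability in $L^2$}, Michigan Math. J. 39 (1992), 145--151.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GKZ]{GKZ} V. Guedj, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. 40 (2008), 1070--1080.

\bibitem[GL]{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.

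\bibitem[GPT]{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. (2) 198 (2023), 393--418.

\bibitem[GSS]{GSS} B. Guo, J. Song and J. Sturm, \emph{An elementary proof of Ko\l odziej's $L^\infty$-estimate}, arXiv:2612.34180.

\bibitem[HZ]{HZ} Y. Hu and B. Zhou, \emph{H\"older regularity of Dirichlet problem for the complex Monge-Amp\`ere equation}, arXiv:2509.11329.

\bibitem[K98]{K98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem[WWZ1]{WWZ1} J. Wang, X.-J. Wang and B. Zhou, \emph{Moser-Trudinger inequality for the complex Monge-Amp\`ere equation}, arXiv:2003.06056.

\bibitem[WWZ2]{WWZ2} J. Wang, X.-J. Wang and B. Zhou, \emph{A priori estimate for the complex Monge-Amp\`ere equation}, arXiv:2003.06059.

\end{thebibliography}

\end{document}
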